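\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Thmint}{Theorem}
\renewcommand{\theThmint}{\Alph{Thmint}}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Cs}{C$^\ast$}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rc}{\rtimes_{\mathrm r}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\DeclareMathOperator{\Ad}{Ad}

\title[Simple $G$-\Cs-algebras with one crossed product norm]{A short construction of simple equivariant \Cs-algebras with only one crossed product norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Suzuki proved that every second countable locally compact group $G$ acts on a simple \Cs-algebra with equal full and reduced crossed products, and that for non-amenable $G$ this equality can be lost along an equivariant representation on another simple \Cs-algebra. We give a short proof, valid for all locally compact groups. Both algebras are written down on one Hilbert space, and no theory of amenable actions is used.
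\end{abstract}
\maketitle

\section{Introduction}
A locally compact group $G$ is amenable exactly when its full and reduced group \Cs-algebras agree \cite{Hul}. Once coefficients in a $G$-\Cs-algebra $A$ are allowed, the corresponding equality $A\rtimes G=A\rc G$ can also hold for non-amenable groups, the basic example being $A=C_0(G)$. Anantharaman-Delaroche asked whether this can happen with $A$ simple. She also asked whether the equality passes from $A$ to $B$ along non-degenerate equivariant homomorphisms $A\to M(B)$ that preserve central multipliers (questions (d) and (c) in Section 9.2 of \cite{Ana}).

Suzuki answered both questions in Theorem A of \cite{Suz}. The purpose of this note is to give an elementary proof of that theorem. His hypothesis of second countability will not be needed.

\begin{Thmint}\label{Thmint:main}
For every non-amenable locally compact group $G$ there exist simple $G$-\Cs-algebras $A$ and $B$, together with a non-degenerate $G$-embedding $\Phi\colon A\to M(B)$, such that
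\[A\rtimes G=A\rc G\qquad\text{and}\qquad B\rtimes G\neq B\rc G.\]
If $G$ is second countable, then $A$ and $B$ can be taken separable.
\end{Thmint}

We obtain $A$ from $C_0(G)$ by adjoining, as multipliers, isometries with orthogonal ranges which implement a dense set of left translations. The group acts by right translations. Compressing by these isometries moves any nonzero ideal into $C_0(G)$, so $A$ is simple. In a covariant representation the left translations can be divided out of the isometries. What is left is a representation of the Cuntz relations, so all covariant representations give the same norm. For $B$ we take the compact operators on the space where $A$ is defined.

Three classical theorems, stated in Section \ref{Sec:classical}, are all that we quote. Two of them, those of Stone--von Neumann--Mackey and of Hulanicki, are used in \cite{Suz} as well. The third is the uniqueness of $\mathcal O_\infty$, and we recall its short proof.

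Let us compare this with the earlier proofs. In \cite{Suz}, the Baire category theorem supplies an amenable free action of a free group $\Gamma$ on the Cantor set $X$ with an additional minimality property. The algebra $C_0(X\times G)\rtimes\Gamma$ is then analyzed by means of \cite{Ana87} and \cite{AS}. Ozawa and Suzuki (\cite{OS}, Theorem 6.6) removed the category argument and second countability from the construction of $A$, while still starting from an amenable free action of a free group.

Closest to the present note is their other construction (\cite{OS}, Theorem 6.1), based on Pimsner algebras \cite{Pim}, \cite{Kum}. Applied to $C_0(G)$, it yields an amenable action on a purely infinite simple \Cs-algebra (cf.~\cite{Pag}, Remark 4.8). That route relies on a simplicity theorem for Pimsner algebras and on the general theory of amenable \Cs-dynamical systems, notably the passage of amenability from the gauge-fixed subalgebra to the whole algebra. Our $A$ is also a Pimsner algebra over $C_0(G)$, and the idea of using one belongs to \cite{OS}. Our contribution is a choice for which simplicity and the equality of norms can both be checked directly. For countable groups, a different explicit construction with Fock space isometries, giving stably finite algebras, is in \cite{Suz2}.

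Algebras of the form used here are familiar in other contexts. For abelian $G$ they are crossed products of $\mathcal O_\infty$ by quasi-free actions of the dual group, whose simplicity was determined by Kishimoto \cite{Kis} and whose ideals were classified by Katsura \cite{Kat}. For general $G$ they correspond to skew products of a graph with one vertex \cite{KQ}. Compression by a generator not occurring in a given expression is a standard device for $\mathcal O_\infty$ (cf.~\cite{Cun} and Section 3 of \cite{Kat}). The use of an inner action to separate the two norms on $B$ comes from \cite{Suz}.

\subsection*{Notation}
\begin{itemize}
\item The equation $A\rtimes G=A\rc G$ means that the full and reduced norms agree on $C_{\mathrm c}(G,A)$.
\item Covariant representations $(\pi,u)$ are non-degenerate and act on nonzero Hilbert spaces. The integrated form is $(\pi\rtimes u)(F)=\int_G\pi(F(g))u_g\,dg$.
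\item The commuting left and right regular representations on $L^2(G)$ are denoted by $\lambda$ and $\rho$, and $C_0(G)$ acts on $L^2(G)$ by multiplication. For $f\in C_0(G)$ we put $f^g(x):=f(gx)$. Thus $\lambda_g^\ast f\lambda_g=f^g$ and $\rho_gf\rho_g^\ast=f(\,\cdot\,g)$.
\item Ideals are closed and two-sided, and tensor products of \Cs-algebras are minimal. We write $\IB(\fH)$ and $\IK(\fH)$ for the bounded and the compact operators on $\fH$, and $M(A)$ for the multiplier algebra of $A$.
\end{itemize}

\section{Three classical theorems}\label{Sec:classical}
The first theorem is the representation-theoretic form of the isomorphism $C_0(G)\rtimes G\cong\IK(L^2(G))$.

\begin{Thm}[Stone--von Neumann--Mackey; \cite{Mac}, \cite{Wil}, Theorem 4.24]\label{Thm:SvN}
Let $G$ act on $C_0(G)$ by right translations. The covariant representation on $L^2(G)$ given by multiplication and $\rho$ is irreducible, and every covariant representation is unitarily equivalent to a multiple of it.
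\end{Thm}

\begin{Thm}[Hulanicki \cite{Hul}]\label{Thm:Hul}
If $G$ is not amenable, then some $h\in C_{\mathrm c}(G)$ satisfies $\|\lambda(h)\|<\left|\int_G h(g)\,dg\right|$.
\end{Thm}

Let $I$ be an infinite set. By a \emph{Cuntz family} we mean operators $(t_i)_{i\in I}$ on a nonzero Hilbert space with $t_i^\ast t_j=\delta_{i,j}1$. Let $W(I)$ be the set of finite words in $I$, including the empty word $\emptyset$. We write $t_w:=t_{i_1}\cdots t_{i_n}$ for $w=i_1\cdots i_n$, and $t_\emptyset:=1$. The basic example is the family of shifts $s_i\delta_w:=\delta_{iw}$ on $\ell^2(W(I))$.

\begin{Thm}[Cuntz; \cite{Cun}, Theorem 1.12]\label{Thm:Cun}
For every Cuntz family $(t_i)_{i\in I}$ there is a $\ast$-isomorphism $\theta\colon \mathrm C^\ast(s_i:i\in I)\to \mathrm C^\ast(t_i:i\in I)$ with $\theta(s_i)=t_i$.
\end{Thm}

\begin{Rem}
Cuntz takes $I$ countable. This suffices, since a $\ast$-polynomial involves only finitely many generators. For completeness, here is a proof by Popescu's Poisson kernel \cite{Pop}.

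Any $\ast$-polynomial in the $t_i$ reduces to a finite sum $P(t)=\sum c_{v,w}t_vt_w^\ast$ with letters in a finite set $I_0\subset I$. It is enough to show that $\|P(t)\|=\|P(\sigma)\|$, where $(\sigma_i)_{i\in I_0}$ are the shifts on $\ell^2(W(I_0))$. Take a unit vector $\eta$ in the range of some $t_j$ with $j\notin I_0$. The vectors $t_w\eta$, $w\in W(I_0)$, are orthonormal and span a reducing subspace on which $t_i$ acts as $\sigma_i$ for $i\in I_0$. Hence $\|P(t)\|\geq\|P(\sigma)\|$. Conversely, for $0<r<1$ put
\[R:=\Big(1-r^2\sum_{i\in I_0}t_it_i^\ast\Big)^{1/2},\qquad V\xi:=\sum_{w\in W(I_0)}\delta_w\otimes r^{|w|}Rt_w^\ast\xi .\]
The series $V^\ast V=\sum_w r^{2|w|}t_wR^2t_w^\ast$ telescopes to $1$, and $(\sigma_i^\ast\otimes1)V=rVt_i^\ast$. Thus $V^\ast(P(\sigma)\otimes 1)V=P(rt)$. Letting $r\to1$ gives $\|P(t)\|\leq\|P(\sigma)\|$.
\end{Rem}

\section{Proof of the main result}
Let $G$ be any locally compact group. Fix a dense subset $D\subset G$, countable if $G$ is second countable. Put $I:=D\times\mathbb N$ and $W:=W(I)$, and set $g_i:=d$ for $i=(d,n)\in I$. On $\fH:=L^2(G)\otimes\ell^2(W)$ consider the operators
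\[S_i:=\lambda_{g_i}\otimes s_i\quad(i\in I),\qquad U_g:=\rho_g\otimes1\quad(g\in G),\]
and identify $f\in C_0(G)$ with $f\otimes1$. Then
\begin{equation}\label{eq:rel}
S_i^\ast S_j=\delta_{i,j}1,\qquad fS_i=S_if^{g_i},\qquad U_gS_i=S_iU_g,\qquad U_gfU_g^\ast=f(\,\cdot\,g).
\end{equation}
We define
\[A:=\overline{\operatorname{span}}\,\{S_vfS_w^\ast: v,w\in W,\ f\in C_0(G)\}\subset\IB(\fH),\]
and refer to the operators $S_vfS_w^\ast$ as \emph{monomials}.

By the first two relations in \eqref{eq:rel}, the set of monomials is closed under adjoints and under multiplication by $S_i$, $S_i^\ast$ and $C_0(G)$. So $A$ is a \Cs-algebra containing $C_0(G)$, it acts non-degenerately on $\fH$, and $S_i\in M(A)$. The second relation also shows that an approximate unit of $C_0(G)$ is one of $A$. The last two relations give $U_gS_vfS_w^\ast U_g^\ast=S_vf(\,\cdot\,g)S_w^\ast$. Hence $\Ad U$ is a continuous action of $G$ on $A$, with which we equip $A$.

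\begin{Lem}\label{Lem:simple}
The \Cs-algebra $A$ is simple.
\end{Lem}
\begin{proof}
For $a\in A$, let $E(a)\in\IB(L^2(G))$ be the compression of $a$ to $L^2(G)\otimes\delta_\emptyset$. Then $E(S_vfS_w^\ast)$ is $f$ if $v=w=\emptyset$, and is $0$ otherwise. In particular $E(A)=C_0(G)$. For $a\in A$ and $d\in D$ we have, in norm,
\begin{equation}\label{eq:lim}
\lim_{n\to\infty}S_{(d,n)}^\ast\,a\,S_{(d,n)}=E(a)^d.
\end{equation}
Indeed, all the maps involved are linear contractions, so we may assume $a=S_vfS_w^\ast$. If $v=w=\emptyset$, every term of the sequence is $f^d$. Otherwise the $n$-th term is $0$ as soon as the letter $(d,n)$ occurs in neither $v$ nor $w$.

Let $J$ be an ideal of $A$ with a nonzero element $b$. Since $S_w$ maps $L^2(G)\otimes\delta_\emptyset$ onto $L^2(G)\otimes\delta_w$, there are $v,w\in W$ with $f:=E(S_v^\ast bS_w)\neq0$. Ideals are stable under multipliers, so \eqref{eq:lim} shows that $f^d\in J$ for all $d\in D$. As $D$ is dense, these functions have no common zero. The ideal $J\cap C_0(G)$ of $C_0(G)$ is therefore all of $C_0(G)$. Thus $J$ contains every monomial, and $J=A$.
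\end{proof}

\begin{Lem}\label{Lem:norm}
Every covariant representation $(\pi,u)$ of $(A,G)$ satisfies
\[\|(\pi\rtimes u)(F)\|=\|(\id\rtimes U)(F)\|\qquad\text{for all } F\in C_{\mathrm c}(G,A).\]
In particular $A\rtimes G=A\rc G$.
\end{Lem}
\begin{proof}
The restriction of $\pi$ to $C_0(G)$ is non-degenerate. By Theorem \ref{Thm:SvN} we may assume that the representation space is $L^2(G)\otimes\fK$, with $\pi(f)=f\otimes1$ and $u_g=\rho_g\otimes1$. Extend $\pi$ to $M(A)$. By \eqref{eq:rel} and covariance, $(\lambda_{g_i}^\ast\otimes1)\pi(S_i)$ commutes with all $f\otimes 1$ and all $\rho_g\otimes1$. By the irreducibility in Theorem \ref{Thm:SvN}, it lies in $1\otimes\IB(\fK)$. That is,
\[\pi(S_i)=\lambda_{g_i}\otimes t_i\qquad\text{for some }t_i\in\IB(\fK).\]
Since $\pi(S_i)^\ast\pi(S_j)=\delta_{i,j}1$, the $t_i$ form a Cuntz family.

Take $\theta$ from Theorem \ref{Thm:Cun}, and consider the isometric $\ast$-homomorphism $\Theta:=\id\otimes\theta$ on $\IB(L^2(G))\otimes\mathrm C^\ast(s_i:i\in I)$. It sends $f$ to $\pi(f)$ and $S_i$ to $\pi(S_i)$, so it agrees with $\pi$ on $A$. For $F(g)=h(g)a$ with $h\in C_{\mathrm c}(G)$ and $a\in A$, we get
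\[\Theta\big((\id\rtimes U)(F)\big)=\Theta\big(a(\rho(h)\otimes1)\big)=\pi(a)(\rho(h)\otimes1)=(\pi\rtimes u)(F).\]
Such functions span an $L^1$-dense subspace of $C_{\mathrm c}(G,A)$, which proves the formula. The full norm is the supremum of the norms given by covariant representations, and the reduced norm is one of them. So the two agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thmint:main}]
By Lemmas \ref{Lem:simple} and \ref{Lem:norm}, $A$ is simple and $A\rtimes G=A\rc G$. Let $B$ be the simple \Cs-algebra $\IK(\fH)$ with the action $\Ad U$. The inclusion $\Phi\colon A\to\IB(\fH)=M(B)$ is a non-degenerate $G$-embedding. If $G$ is second countable, then $I$ is countable, and $A$ and $B$ are separable.

Choose $h$ as in Theorem \ref{Thm:Hul} and a rank one projection $p\in B$. Define $F\in C_{\mathrm c}(G,B)$ by $F(g):=h(g)pU_g^\ast$. The covariant representation $(\id,U)$ of $(B,G)$ sends $F$ to $(\int_G h)\,p$. On the other hand, the unitary $\xi\mapsto(x\mapsto U_x\xi(x))$ on $L^2(G,\fH)=\fH\otimes L^2(G)$ conjugates the regular covariant representation to $(\id\otimes1,U\otimes\lambda)$, which sends $F$ to $p\otimes\lambda(h)$. Therefore
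\[\|F\|_{B\rc G}=\|\lambda(h)\|<\Big|\int_Gh(g)\,dg\Big|\leq\|F\|_{B\rtimes G}.\qedhere\]
\end{proof}

\begin{Rem}
The proof also identifies the crossed product. By Lemma \ref{Lem:norm}, $A\rtimes G$ is isomorphic to the closed span of the operators
\[S_vfS_w^\ast(\rho(h)\otimes1)=\lambda_{g_v}f\rho(h)\lambda_{g_w}^\ast\otimes s_vs_w^\ast,\]
where $g_{i_1\cdots i_n}:=g_{i_1}\cdots g_{i_n}$. The products $f\rho(h)$ span a dense subspace of $\IK(L^2(G))$. Hence, for countable $D$,
\[A\rtimes G=A\rc G\cong\IK(L^2(G))\otimes\mathcal O_\infty.\]
This can be viewed as an instance of crossed product duality (cf.~\cite{KQ}).
\end{Rem}

\begin{Rem}
Like the algebras in \cite{Suz} and in Theorem 6.6 of \cite{OS}, ours are nuclear. This is clear for $B$. The algebra $A$ is the Toeplitz--Pimsner algebra of the correspondence $\overline{\operatorname{span}}\{S_if: i\in I,\ f\in C_0(G)\}$ over $C_0(G)$, because $\fH$ is its Fock module tensored over $C_0(G)$ with $L^2(G)$. So Theorem 4.6.25 of \cite{BO} applies.
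\end{Rem}

\end{document}
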